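# The Deligne–Simpson problem and its weak version over any algebraically closed field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when conjugacy classes $C_1,\dots,C_k\subset GL_n(K)$ contain matrices with product $1$ and trivial centralizer, for arbitrary eigenvalues and any algebraically closed field $K$. This settles two conjectures and two questions of Kostov. We also extend the solution of the ordinary Deligne–Simpson problem from $\mathbb C$ to every characteristic.

## 1. Statement of results

Let $K$ be algebraically closed. A *solution* is a tuple $A_i\in C_i$ with $A_1\cdots A_k=1$. The Deligne–Simpson problem asks when an irreducible solution exists. The *weak* problem, Problem (TC) of [Ko1], asks when there is a solution whose centralizer consists of scalars. For generic eigenvalues the two problems coincide.

### Notation

List the roots $\xi_{i1},\dots,\xi_{iw_i}$ of the minimal polynomial of $C_i$, with equal roots consecutive. Let $Q$ be the star-shaped quiver with vertex set $I=\{0\}\cup\{[i,j]:1\le j<w_i\}$ and arrows $a_{ij}:[i,j]\to[i,j-1]$, where $[i,0]=0$. Put

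$$\alpha_0=n,\quad \alpha_{ij}=\operatorname{rank}\prod_{l\le j}(A_i-\xi_{il}),\quad q_0=\prod_i\xi_{i1}^{-1},\quad q_{ij}=\xi_{ij}/\xi_{i,j+1}.$$

The lattice $\mathbb Z^I$ has basis $e_v$, the symmetric Cartan form $(\,,)$ of $Q$, and a Kac–Moody root system. Write $s_\beta$ for the reflection in a real root $\beta$, and $s_v=s_{e_v}$. Put $p(\beta)=1-\frac12(\beta,\beta)$ and $q^\beta=\prod q_v^{\beta_v}$. Then $\sum\dim C_i=2n^2-2+2p(\alpha)$. We use four further symbols.

- $R_q^+$ is the set of positive roots $\beta$ with $q^\beta=1$.
- $\Sigma_q$ is the set of $\beta\in R_q^+$ such that $p(\beta)>\sum p(\beta_t)$ whenever $\beta$ is a sum of two or more $\beta_t\in R_q^+$.
- $J=\{[i,j]:\xi_{ij}=\xi_{i,j+1}\}$.
- $d=\gcd(\alpha_v)$. This is the gcd of the numbers of Jordan blocks of each size and eigenvalue.

### Previous results

Over $\mathbb C$, following Simpson, Kostov [Ko1, Ko2] solved the problem for generic eigenvalues. His condition, that the Jordan forms be *good*, amounts to $\alpha$ being a root.

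For arbitrary eigenvalues, Crawley-Boevey conjectured that an irreducible solution exists if and only if $\alpha\in\Sigma_q$. Sufficiency is due to Crawley-Boevey and Shaw [CBS]. Necessity is due to Crawley-Boevey and Hubery [CBH] and to Shu [Sh]; see also Hennecart [H]. The rigid case $p(\alpha)=0$ was known over every field [CBS, Theorem 1.9].

For the weak problem over $\mathbb C$, let $g$ be the gcd of the eigenvalue multiplicities. Let $\zeta$ be the product of all eigenvalues, with multiplicities divided by $g$. Kostov [Ko1, Ko2] proved that $\alpha\in R_q^+$ is necessary. He proved it sufficient if $p(\alpha)\ge2$, and also if $p(\alpha)=1$ and either $d=1$ or $\zeta$ has order $g$. He stated conjectures for the two remaining cases. Later work treats particular families, notably certain semisimple classes with $p(\alpha)=1$ [Ko3] and "special-diagonal" classes with $p(\alpha)=0$ [Ko4]; see the survey [Ko5]. To my knowledge no general criterion was known.

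### New results

**Theorem A.** Over any algebraically closed field, an irreducible solution exists if and only if $\alpha\in\Sigma_q$.

For a real root $\beta$, let $\Phi(\beta)$ be the set of images of $\beta$ and the $e_v$ ($v\in J$) under the group generated by $s_\beta$ and the $s_v$ ($v\in J$). Call $\alpha$ **obstructed** if $\alpha\in\Phi(\beta)$ for some real root $\beta\in R_q^+$ with $0<\beta_0<n$. In that case $\alpha\equiv m\beta\pmod{\mathbb Z^J}$ for an integer $m\ge2$.

This is a finite test. There are finitely many such $\beta$, and using the $s_v$ we may assume $(\beta,e_v)\le0$ for $v\in J$. Then $\Phi(\beta)$ is the set of real roots of a Kac–Moody system with base $\{\beta\}\cup\{e_v\}_{v\in J}$, and the usual height-reducing reflections decide membership.

**Theorem B.** Over any algebraically closed field, a solution with trivial centralizer exists if and only if $\alpha\in R_q^+$ and one of the following holds:

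- (a) $p(\alpha)\ge2$;
- (b) $p(\alpha)=1$ and $q^{\alpha/d}$ has order exactly $d$;
- (c) $p(\alpha)=0$ and $\alpha$ is not obstructed.

For the additive equation $A_1+\dots+A_k=0$, put $\lambda_0=-\sum_i\xi_{i1}$ and $\lambda_{ij}=\xi_{ij}-\xi_{i,j+1}$.

**Theorem C.** Over $\mathbb C$, Theorem B holds for the additive equation, with $\lambda\cdot\beta=0$ in place of $q^\beta=1$. Condition (b) becomes $p(\alpha)=d=1$.

Theorems A and B each contain the main theorem of [Ko1]. Over $\mathbb C$, the new parts are case (c) and the part of (b) left open by Kostov. The extension of both theorems to positive characteristic is also new, apart from the rigid case of Theorem A. Section 7 gives the consequences for Kostov's conjectures and questions.

For fixed discrete data, each assertion is a first-order sentence about $K$. So we assume that $K=\mathbb C$ or $K=\overline{\mathbb F}_\ell$.

## 2. Preliminaries

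Let $Q$ be a loop-free quiver and $\overline Q$ its double. All modules are finite-dimensional.

A $\Lambda^q$-module is a representation of $\overline Q$ on which all $1+aa^*$ are invertible and $\mu=\prod_{a\in Q}(1+aa^*)(1+a^*a)^{-1}$ acts as $q_v$ at each vertex $v$. A $\Pi^\lambda$-module, always over $\mathbb C$, is one on which $\mu=\sum_{a\in Q}(aa^*-a^*a)$ acts as $\lambda_v$.

Let $A$ denote either algebra. For $\Pi^\lambda$, read $q^\beta=1$ as $\lambda\cdot\beta=0$ throughout. A *brick* is a module with endomorphism ring $K$. It is *rigid* if it has no self-extensions.

We use the following known facts.

**(F1)** For all modules $M,N$,
$$\dim\operatorname{Ext}^1(M,N)=\dim\operatorname{Hom}(M,N)+\dim\operatorname{Hom}(N,M)-(\dim M,\dim N).$$
See [CBS, Theorem 1.6] and [CBK].

**(F2)** The dimension vector of a simple $\Lambda^q$-module lies in $R_q^+$. A real root occurs if and only if it lies in $\Sigma_q$ [CBS, 1.5, 1.8, 1.9]. For $\Pi^\lambda$, the dimension vectors of simple modules are exactly the elements of $\Sigma_q$ [CB1, Theorem 1.2].

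**(F3)** Every component of the variety of $\Lambda^q$-modules of dimension $\beta$ has dimension at least $\beta\cdot\beta-1+2p(\beta)$. The bricks form an open subset which, if nonempty, has exactly this dimension [CBS, Theorem 1.10]. In particular, nonrigid simple modules come in infinite families.

**(F4)** Add vertices to $Q$ so that it becomes connected and contains a cycle. The resulting algebra $\tilde A$ is 2-Calabi–Yau, by [KS, Theorem 1.2] (over any field) and [CBK, Theorem 1.1]. The $A$-modules form a Serre subcategory of the $\tilde A$-modules. We compute Ext over $\tilde A$, so the Yoneda pairing gives $\operatorname{Ext}^i(M,N)\cong\operatorname{Ext}^{2-i}(N,M)^*$.

**(F5)** Theorem A holds over $\mathbb C$, and for arbitrary lists $\xi_{ij}$ with $\prod_j(A_i-\xi_{ij})=0$ [CBS, Theorem 1.1], [CBH, Theorem 1.1].

### Solutions as modules

Let $Q$ be the star. Call a module *strict* if all $a_{ij}$ are injective and all $a_{ij}^*$ are surjective. Solutions correspond to strict modules of dimension $\alpha$, through $A_i=\xi_{i1}(1+a_{i1}a_{i1}^*)$. The space at $[i,j]$ is the image of $\prod_{l\le j}(A_i-\xi_{il})$. Centralizers correspond to endomorphism rings, and irreducible solutions to simple modules. See [CBS, §8], or [CB2] in the additive case.

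The kernels of the composite maps $M_{ij}\to M_0$ form a submodule, and there is a dual statement for images. So $M$ is strict exactly when it has no nonzero submodule or quotient vanishing at $0$.

With equal eigenvalues consecutive, every element of $R_q^+$ vanishing at $0$ is supported on $J$. By (F2), the simple modules vanishing at $0$ are then the vertex simples $S_v$, $v\in J$. Thus strictness means

$$\operatorname{Hom}(S_v,M)=0=\operatorname{Hom}(M,S_v)\qquad(v\in J).\tag{1}$$

The next two lemmas are forms of Kostov's "basic technical tool".

**Lemma 1.** Regard $\mu$ as a map to $\{(g_v):\prod\det g_v=1\}$, or in the additive case to $\{(g_v):\sum\operatorname{tr}g_v=0\}$. Then $\mu$ is smooth at every brick.

*Proof.* Let $M$ be a brick of dimension $\beta$. The source and target are smooth, of dimensions $2(\beta\cdot\beta-1+p(\beta))$ and $\beta\cdot\beta-1$. The kernel of $d\mu$ is the space of cocycles for $\operatorname{Ext}^1(M,M)$. By (F1) it has dimension $\beta\cdot\beta-1+2p(\beta)$. So $d\mu$ is onto. ∎

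Being simple, being a brick, and condition (1) are open conditions on representations of $\overline Q$. Hence over $\mathbb C$ a brick of dimension $\beta$ deforms to all nearby parameters $q'$ with $q'^\beta=1$, keeping these properties.

Over $\overline{\mathbb F}_\ell$, Hensel's lemma lifts a brick to the Witt vectors, with $q$ replaced by its Teichmüller lift. This lift satisfies exactly the same relations $q^\beta=1$. An algebraic closure of the fraction field is isomorphic to $\mathbb C$. Consequently **necessity in Theorems A and B need only be proved over $\mathbb C$.**

**Lemma 2.** If there is a strict brick of dimension $\alpha-\nu$ with $\nu\in\mathbb N^J$, then there is a solution in $C_1\times\dots\times C_k$ with trivial centralizer.

*Proof.* The brick gives a tuple $(A_i')$ with product $1$ and trivial centralizer. Each $A'_i$ has the characteristic polynomial of $C_i$, and the ranks of the $(A_i'-\xi)^s$ are no larger than for $C_i$. So the tuple lies in $Z=\prod\overline{C_i}$.

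The variety $Z$ is a finite union of products $Z'$ of classes. Consider the multiplication map $Z'\to SL_n$ at a tuple with product $1$. Under the trace form, the annihilator of the image of its differential is the centralizer of the matrices
$$(A_1\cdots A_{i-1})A_i(A_1\cdots A_{i-1})^{-1}.$$
These generate the same group as the $A_i$. Hence the tuples in $Z'$ with product $1$ and trivial centralizer form a set of dimension at most $\dim Z'-(n^2-1)$.

Every component of the fibre of $Z\to SL_n$ over $1$ has dimension at least $\dim Z-(n^2-1)$. So a general point of a component through $(A_i')$ lies in $\prod C_i$. The additive case is the same, using the sum map. ∎

## 3. Proof of Theorem A

We prove the following module version.

**Proposition 3.** For a star-shaped quiver and any $q$, there is a simple $\Lambda^q$-module of dimension $\beta$ if and only if $\beta\in\Sigma_q$.

The first step is a point count, as in [HLR]. Fix Jordan types for $k$ classes. Let $x=(x_1,\dots,x_N)$ list the distinct eigenvalues of each class in turn, and put $L(x)=\{c\in\mathbb Z^N:x^c=1\}$.

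**Lemma 4.** For each subgroup $L\subset\mathbb Z^N$ there is a rational function $f$ with the following property. For every finite field $\mathbb F_t$ and every list $x$ in $\mathbb F_t^*$ with $L(x)=L$, the number of solutions in $G=GL_n(\mathbb F_t)$ is $f(t)$.

*Proof.* By Frobenius's formula, this number is

$$\frac{\prod|C_i|}{|G|}\sum_\chi\frac{\prod_i\chi(C_i)}{\chi(1)^{k-2}}.$$

We use Green's description of the irreducible characters [M, Chapter IV]. Each $\chi$ is given by distinct Frobenius orbits of characters $\theta_a$ of $\mathbb F_{t^{d_a}}^*$, of size exactly $d_a$, together with nonempty partitions $\pi_a$ satisfying $\sum d_a|\pi_a|=n$.

Fix the type $(d_a,\pi_a)_a$. Then $\chi(1)$ is a fixed polynomial in $t$. Since the eigenvalues lie in $\mathbb F_t$, each $\chi(C_i)$ is a finite sum of terms $h(t)\prod_a\theta_a(x^{c_a})$. The polynomials $h$ and exponents $c_a\in\mathbb Z^N$ depend only on the types. The number of tuples $(\theta_a)$ giving one $\chi$ also depends only on the type.

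It therefore suffices to consider sums of $\prod_a\theta_a(x^{c_a})$ over admissible tuples. View all $\theta_a$ in one group by means of the norm maps. Admissibility is the failure of finitely many equations $\mathrm{Fr}^j\theta_a=\theta_b$, so we apply inclusion–exclusion.

A set of such equations partitions the indices into blocks $B$. Its solutions are parametrized by one arbitrary character $\eta_B$ of $\mathbb F_{t^{e_B}}^*$ per block. Here $e_B$ divides $d_a$ for $a\in B$ and depends only on the equations. For $y\in\mathbb F_t^*$ we have $\theta_a(y)=\eta_B(y)^{d_a/e_B}$.

By orthogonality, the sum over these solutions is $\prod_B(t^{e_B}-1)$ if every $\sum_{a\in B}(d_a/e_B)c_a$ lies in $L$, and is zero otherwise. ∎

The next lemma is in [CBS] for characteristic zero. We give the dimension count, which comes from [CB3], in a form valid in all characteristics.

**Lemma 5.** If $\beta\in\Sigma_q$ and there is a $\Lambda^q$-module of dimension $\beta$, then there is a simple one.

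*Proof.* For a constructible set $Y$ of modules of dimension $\gamma$, closed under isomorphism, put
$$E(Y)=\dim Y-\gamma\cdot\gamma+\tfrac12(\gamma,\gamma).$$

Let $X$ be simple of dimension $\sigma$. Let $Y'$ be such a set, of dimension vector $\gamma'$, on which $\dim\operatorname{Hom}(-,X)\le z$. Let $Y$ consist of the middle terms of sequences $0\to M'\to M\to X^m\to0$ with $M'\in Y'$.

Write $M$ in block triangular form. The orbit of $X^m$ has dimension $m^2(\sigma\cdot\sigma-1)$. By (F1), the off-diagonal block lies in a space of dimension at most $m(\sigma\cdot\gamma'+z-(\sigma,\gamma'))$. The choice of the graded subspace underlying $M'$ contributes $m\,\sigma\cdot\gamma'$. Adding these gives

$$E(Y)\le E(Y')+mz-m^2p(\sigma).\tag{2}$$

Now fix distinct simples $X_1,\dots,X_r$, of dimensions $\sigma_t$. Consider modules $M$ of dimension $\beta$ with exactly this set of composition factors. Put $M_1=M$. Given $M_s\neq0$, choose a simple quotient $X_{t(s)}$ and put
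$$m_s=\dim\operatorname{Hom}(M_s,X_{t(s)}),\quad M_{s+1}=\ker(M_s\to X_{t(s)}^{m_s}),\quad z_s=\dim\operatorname{Hom}(M_{s+1},X_{t(s)}).$$

If $X_{t(s)}$ is rigid, then $z_s=0$. In general $z_s\le m_{s'}$, where $s'$ is the next index with $t(s')=t(s)$, because restricting maps from $M_{s+1}$ to $M_{s'}$ is injective. If there is no such index, then $z_s=0$.

Positive integers $u_1,\dots,u_h$ satisfy $\sum u_i^2-\sum u_iu_{i+1}\ge1$. It follows that
$$\sum_{t(s)=t}\bigl(m_sz_s-m_s^2p(\sigma_t)\bigr)\le-p(\sigma_t).$$
There are finitely many possible sequences $(t(s),m_s,z_s)$. So by (2), these modules form a set of dimension at most $\beta\cdot\beta-1+p(\beta)-\sum p(\sigma_t)$.

By (F3), the isomorphism class of $X_t$ depends on $2p(\sigma_t)$ parameters. Letting the $X_t$ vary gives the bound $\beta\cdot\beta-1+p(\beta)+\sum p(\sigma_t)$. For nonsimple modules this is less than $\beta\cdot\beta-1+2p(\beta)$, by (F2) and $\beta\in\Sigma_q$. By (F3) again, some module is simple. ∎

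*Proof of Proposition 3.* Choose lists $\xi_{ij}$ giving $q$. By (F2) we may assume that $\beta$ is an imaginary root, so $\beta_0>0$. A simple module of dimension $\beta$ is strict, so necessity follows from (F5) and lifting.

Conversely, let $\beta\in\Sigma_q$. Put $m_{ij}=\beta_{i,j-1}-\beta_{ij}$, with $\beta_{iw_i}=0$. Reflections along an arm permute these differences and keep $\beta$ positive, so $m_{ij}\ge0$.

If $j<l$ and $\xi_{ij}=\xi_{il}$, then $m_{ij}\ge m_{il}$. Otherwise $\gamma=e_{ij}+\dots+e_{i,l-1}\in R_q^+$ has $(\beta,\gamma)>0$, and $\beta=s_\gamma\beta+(\beta,\gamma)\gamma$ contradicts $\beta\in\Sigma_q$. Hence $(\xi,\beta)$ describes conjugacy classes. Over $\mathbb C$ we conclude by (F5).

Over $\overline{\mathbb F}_\ell$, the eigenvalues are $e$-th roots of unity for some $e$ prime to $\ell$. Lift them to complex roots of unity with the same group $L$ of relations. By (F5) there is a complex solution.

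This solution, with the matrices conjugating it to Jordan form, is defined over a finitely generated ring in which $e$ is invertible. Reducing modulo a maximal ideal gives a solution over some finite field, with the same Jordan types and the same $L$. So the function $f$ of Lemma 4 is nonzero, and $f(\ell^j)\ne0$ for all large $j$. Thus there is a solution over $\overline{\mathbb F}_\ell$, and Lemma 5 applies. ∎

## 4. Bricks and reflections

From now on $A$ is either $\Lambda^q$ for a star or $\Pi^\lambda$ for a loop-free quiver. Sections 4–6 prove Theorems B and C together.

A *semibrick* is a finite set $\mathcal S$ of bricks with no nonzero maps between distinct members. The modules filtered by $\mathcal S$ form an exact abelian subcategory $\mathcal F(\mathcal S)$, closed under extensions, whose simple objects are the members of $\mathcal S$ [R].

Write $[M]\in\mathbb N^{\mathcal S}$ for the vector of multiplicities. Pull back $(\,,)$ along $\dim:\mathbb Z^{\mathcal S}\to\mathbb Z^I$. By (F1), distinct members pair nonpositively. Also $([S],[S])>0$ exactly when $S$ is rigid, and then it equals $2$. A rigid $S\in\mathcal S$ thus defines a reflection $s_S$ of $\mathbb Z^{\mathcal S}$.

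By (F4), such an $S$ is a spherical object. Its twist [ST] is an autoequivalence $\mathsf T$ of the derived category, with $\mathsf TS=S[-1]$ and triangles

$$\operatorname{RHom}(S,M)\otimes S\to M\to \mathsf TM,\qquad \mathsf T^{-1}M\to M\to\operatorname{RHom}(M,S)^*\otimes S.$$

For $M\in\mathcal F(\mathcal S)$, the modules $H^0(\mathsf T^{\pm1}M)$ lie in $\mathcal F(\mathcal S)$. Since $S$ is simple in that category, the only other cohomology is

$$H^1(\mathsf TM)=\operatorname{Hom}(M,S)^*\otimes S,\qquad H^{-1}(\mathsf T^{-1}M)=\operatorname{Hom}(S,M)\otimes S.\tag{3}$$

Inside $\mathcal F(\mathcal S)$, therefore, $\mathsf T$ is an equivalence from $\{M:\operatorname{Hom}(M,S)=0\}$ to $\{N:\operatorname{Hom}(S,N)=0\}$. It acts on classes by $s_S$.

Let $\theta:\mathbb Z^{\mathcal S}\to\mathbb R$ be linear. An object $M$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta\le0$ on its subobjects in $\mathcal F(\mathcal S)$. The semistable objects form an abelian category, whose simple objects are called *stable*. Importantly, $\theta$ need not factor through $\mathbb Z^I$.

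Call $\gamma\in\mathbb N^{\mathcal S}$ **flexible** if, for every $\theta$ with $\theta(\gamma)=0$, there is a $\theta$-semistable brick of class $\gamma$. The class of each member of $\mathcal S$ is flexible. The next lemma adapts the usual compatibility of reflection functors with stability; compare [SY].

**Lemma 6.** If $\gamma$ is flexible, $S\in\mathcal S$ is rigid and $\gamma\ne[S]$, then $s_S\gamma$ is flexible.

*Proof.* Let $\theta(s_S\gamma)=0$ and put $\theta'=\theta\circ s_S$. Choose a $\theta'$-semistable brick $M$ of class $\gamma$.

Suppose $\theta(S)>0$. Then $\theta'(S)<0$, so $\operatorname{Hom}(M,S)=0$ and $N=\mathsf TM$ is a brick of class $s_S\gamma$. For a subobject $U\subset N$, the object $U'=\mathsf T^{-1}U$ lies in $\mathcal F(\mathcal S)$. By (3) applied to $N/U$, the kernel of $U'\to M$ is a sum of copies of $S$. Thus $\theta(U)=\theta'(U')\le0$, and $N$ is semistable.

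If $\theta(S)<0$, use $\mathsf T^{-1}M$ and argue dually with quotients.

Finally suppose $\theta(S)=0$. Since $S$ is rigid and $M\not\cong S$ is a brick, $\gamma$ is not proportional to $[S]$. So $\theta$ is a limit of functionals already treated. Only finitely many sets of subobject classes can occur, so one brick is semistable along a subsequence. It is then semistable in the limit. ∎

**Lemma 7.** Let $M\in\mathcal F(\mathcal S)$ be a brick with $([M],[M])=2$. Then the members of $\mathcal S$ occurring in $M$ are rigid, and $[M]$ is obtained from the class of one of them by reflections in them. Moreover $[M]$ is flexible.

*Proof.* Some $S$ occurring in $M$ has $([M],[S])>0$, and this forces $S$ to be rigid. If $M\not\cong S$, one of $\operatorname{Hom}(M,S)$ and $\operatorname{Hom}(S,M)$ vanishes, since otherwise $M\to S\to M$ is a nonscalar endomorphism. So one of $\mathsf T^{\pm1}M$ is a shorter brick, of class $s_S[M]$. Apply induction and Lemma 6. ∎

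The rigidity assertion is analogous to a result of Gabber in the appendix to [Ko4]. Taking $\mathcal S$ to be the composition factors, we see that the dimension vector of any rigid brick is a real root in $R_q^+$.

Let $\Delta$ be the set of real roots in $\Sigma_q$. These are the dimension vectors of the rigid simple modules.

**Lemma 8.** Every $\gamma\in R_q^+$ is obtained by reflections in elements of $\Delta$ from some $\gamma^\flat\in R_q^+$ such that either $\gamma^\flat\in\Delta$, or $(\gamma^\flat,\beta)\le0$ for all $\beta\in R_q^+$.

*Proof.* Every element of $R_q^+$ is a sum of elements of $\Sigma_q$. Distinct elements of $\Sigma_q$ pair nonpositively, by (F1), (F2) and Proposition 3.

If $\gamma$ satisfies neither alternative, then $c=(\gamma,\sigma)>0$ for some $\sigma\in\Sigma_q$. Necessarily $\sigma\in\Delta$, and $\gamma$ is not a multiple of $\sigma$.

Suppose the root $s_\sigma\gamma$ is negative. Expanding $c\sigma=\gamma+(-s_\sigma\gamma)$ expresses a positive multiple of $\sigma$ as a sum of other elements of $\Sigma_q$. Pairing with $\sigma$ gives a contradiction. So $s_\sigma\gamma\in R_q^+$, and we induct on the height. ∎

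**Lemma 9.** Let $Q$ be a star. Suppose $\gamma\in R_q^+\setminus\Sigma_q$ and $(\gamma,\beta)\le0$ for all $\beta\in R_q^+$. Then one of the following holds:

1. $p(\gamma)=1$, and $q^{\gamma/c}$ has order less than $c=\gcd(\gamma_v)$.
2. $\gamma=\sigma+m\tau$ with $m\geq2$, $\sigma\in\Delta$, $\tau\in\Sigma_q$, $p(\tau)=1$ and $(\sigma,\tau)=-1$.

*Proof.* This reduction is also used in [CBH, Sh]. If $(\gamma,e_v)>0$, then $e_v\notin R_q^+$. So $s_v$ maps $R_q^+$ bijectively to $R_{q'}^+$, where $q'^\beta=q^{s_v\beta}$. The hypotheses and conclusions are preserved. We may therefore assume that $\gamma$ is in the fundamental region.

A decomposition showing $\gamma\notin\Sigma_q$ also works for the trivial parameter. By [CB1, Theorem 8.1] with $\lambda=0$, one of the following holds on the support of $\gamma$.

- (I) The support is extended Dynkin, with minimal imaginary root $\delta$, and $\gamma=c\delta$.
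- (II) Two adjacent vertices both have coefficient $1$.
- (III) An extended Dynkin subquiver carries $m\delta$ with $m\ge2$. It is joined to the rest by a single edge, from an extending vertex $u$ to a vertex $\infty$ with coefficient $1$.

Along each arm, $\gamma$ is convex and ends at zero, so it decreases strictly while positive. This excludes (II), and in (III) it gives $\gamma=e_\infty+m\delta$.

In case (I), if $q^\delta$ had order $c$, all summands in a proper decomposition would be real, so $\gamma\in\Sigma_q$. Thus conclusion 1 holds.

In case (III), $p(\gamma)=m$. Take a proper decomposition in $R_q^+$ whose $p$-values sum to at least $m$. One summand is $e_\infty+\eta$, and its $p$-value is $\eta_u-\frac12(\eta,\eta)\le\eta_u$. Every other summand $\beta$ is a root of the extended Dynkin quiver, so $p(\beta)\le\beta_u$.

These must all be equalities. Hence $\eta\in\mathbb Z\delta$, and each other summand is $\delta$ or a real root vanishing at $u$. The real ones sum to a multiple of $\delta$ vanishing at $u$, so there are none. Therefore $\delta$ and $e_\infty$ lie in $R_q^+$, and so in $\Sigma_q$. This is conclusion 2. ∎

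## 5. Sufficiency in Theorems B and C

### Cases (a) and (b)

Take $\alpha^\flat$ from Lemma 8. Reflections in $\Delta$ preserve $p$, the gcd of the coordinates, and the character $\beta\mapsto q^\beta$. So either $\alpha^\flat\in\Sigma_q$, or conclusion 2 of Lemma 9 holds for it.

Let $\mathcal S$ be a finite set of simple modules containing the $S_v$ ($v\in J$), the rigid simples for the reflections just used, and the simples chosen below. We find a flexible class of dimension $\alpha^\flat$ in which some nonrigid simple $X_1$ has multiplicity one.

If $\alpha^\flat\in\Sigma_q$, take the class of a simple $X_1$ of that dimension.

Otherwise $\alpha^\flat=\sigma+m\tau$. Choose a simple $S$ of dimension $\sigma$ and pairwise nonisomorphic simples $X_1,\dots,X_m$ of dimension $\tau$. We claim that $[S]+\sum[X_i]$ is flexible.

Given $\theta$ vanishing on this class, let $U$ be the sum of the $X_i$ with $\theta(X_i)\le0$, and let $V$ be the sum of the others. By (F1), there is an extension $0\to U\to E\to S\to0$ with all components nonzero. Since $\operatorname{Ext}^2(V,U)=\operatorname{Hom}(U,V)^*=0$, there is an extension $0\to E\to M\to V\to0$ whose image in $\operatorname{Ext}^1(V,S)$ has all components nonzero.

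Every submodule of $M$ either lies in $U$ or contains $E$. So $M$ is $\theta$-semistable and indecomposable. Its composition factors are distinct, so it is a brick. This proves the claim.

Reflecting back with Lemma 6 gives a flexible class $\gamma$ of dimension $\alpha$. The multiplicity of $X_1$ is still one. Define $\theta$ to be $0$ on the $S_v$ ($v\in J$) and $1$ on all other members except $X_1$, and choose $\theta(X_1)$ so that $\theta(\gamma)=0$.

Take a semistable object of class $\gamma$. Exactly one of its stable factors, say $B$, involves $X_1$. All the others are among the $S_v$. The $S_v$ are stable and different from $B$, so $B$ satisfies (1). Thus $B$ is a strict brick with $\alpha-\dim B\in\mathbb N^J$, and Lemma 2 applies.

### Case (c)

By Lemmas 8 and 6, there is a brick of dimension $\alpha$. Consider all pairs $(\mathcal S,M)$ where $\mathcal S$ is a semibrick containing the $S_v$ ($v\in J$) and $M\in\mathcal F(\mathcal S)$ is a brick of dimension $\alpha$. Choose a pair for which the length of $M$ in $\mathcal F(\mathcal S)$ is least.

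Suppose two members other than the $S_v$ occur in $M$. Then some $\theta$ vanishes on $[M]$ and on the $S_v$, but not on every member occurring in $M$. By Lemma 7 there is a $\theta$-semistable brick $M'$ with $[M']=[M]$. Its stable factors, together with the $S_v$, form a semibrick. At least one of those factors has length greater than one in $\mathcal F(\mathcal S)$. So $M'$ has smaller length with respect to the new semibrick, a contradiction.

Hence just one member $B$ other than the $S_v$ occurs, say $m$ times. By Lemma 7, $\beta=\dim B$ is a real root in $R_q^+$ and $\alpha\in\Phi(\beta)$. Also $n=m\beta_0$. Since $\alpha$ is not obstructed, $m=1$. The brick $B$ satisfies (1), so Lemma 2 applies. ∎

## 6. Necessity in Theorems B and C

We may assume $K=\mathbb C$. Let $M$ be a strict brick of dimension $\alpha$. Taking determinants (or traces) gives $q^\alpha=1$.

### The root condition and case (b)

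Write $\alpha=d\alpha'$. Since $\alpha'$ is primitive, there are parameters $q'$ arbitrarily near $q$ with $q'^{\alpha'}=q^{\alpha'}$, and with $q'^\gamma\ne1$ for all $0<\gamma\le\alpha$ outside $\mathbb Z\alpha'$. Deform $M$ to a brick $M'$ for such a $q'$. The dimension vectors of its composition factors are multiples of $\alpha'$.

If $M'$ is simple, then $\alpha\in\Sigma_{q'}$, so $\alpha$ is a root. If also $p(\alpha)=1$, every positive multiple of $\alpha'$ is a root with $p=1$. Membership in $\Sigma_{q'}$ then forces $q^{\alpha'}$ to have order $d$.

If $M'$ is not simple, its composition factors are not all isomorphic, because it is a brick. Being indecomposable, it has two nonisomorphic factors with a nonzero $\operatorname{Ext}^1$. By (F1), $(\alpha',\alpha')<0$, so $p(\alpha)\ge2$. Some multiple of $\alpha'$ is an imaginary root, so $\alpha$ is one too.

It remains to exclude obstructed $\alpha$.

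### Local structure

The following is a case of the local structure theorem for 2-Calabi–Yau algebras, due to Van den Bergh; see [BGV, §6] and [KS, §5]. We include a direct proof of the form needed here.

**Lemma 10.** Let $\mathcal S=\{X_1,\dots,X_s\}$ consist of rigid simple $A$-modules. Let $\Gamma$ be a quiver on $\mathcal S$ with $\dim\operatorname{Ext}^1(X_i,X_j)$ edges between $X_i$ and $X_j$. Then $\mathcal F(\mathcal S)$ is equivalent to the category of nilpotent $\Pi^0(\Gamma)$-modules, with the $X_i$ corresponding to the vertex simples.

*Proof.* Representations of $\overline Q$ form a hereditary category. So those with composition factors in $\mathcal S$ are equivalent to nilpotent modules over a completed path algebra $P$, whose arrows are dual to the spaces $\operatorname{Ext}^1_{\overline Q}(X_j,X_i)$. The equivalence has the form $N\mapsto\bigoplus X_i\otimes N_i$, with $\overline Q$ acting by matrices over $P$.

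Put $\rho=\mu-\lambda$ or $\rho=\log(q^{-1}\mu)$, as appropriate. This is a matrix over the arrow ideal of $P$. Its entries are the elements $\rho_f=\operatorname{tr}(f\rho)\in P$, where $f:X_i\to X_j$ runs through the $I$-graded linear maps. A module $N$ gives an $A$-module exactly when all $\rho_f$ annihilate it. Let $r_i$ be the entry for $f=1_{X_i}$, and put $r=\sum r_i$.

The trace of $\rho$ vanishes identically. This follows from $\operatorname{tr}\mu=0=\lambda\cdot\dim X_i$, or from $\det\mu=1=q^{\dim X_i}$. Thus the power series $\operatorname{tr}r$ vanishes when the arrows of $P$ are replaced by generic matrices of any size. Traces of distinct cyclic words are linearly independent for large matrices. So $r$ is a convergent sum of commutators, and the $r_i$ have no linear part.

The linear part of $\rho$ maps $\operatorname{Ext}^1_{\overline Q}(X_j,X_i)$ to the graded linear maps $X_j\to X_i$, with kernel $\operatorname{Ext}^1_A(X_j,X_i)$. By (F1) and the Euler form of $\overline Q$, its cokernel has dimension $\delta_{ij}$. So, as $f$ runs through a basis of a complement to the identity maps, the $\rho_f$ have independent linear parts.

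Eliminating these relations leaves a completed path algebra $P'$ with arrows dual to the $\operatorname{Ext}^1_A(X_j,X_i)$. The category $\mathcal F(\mathcal S)$ is that of nilpotent $P'/(r)$-modules.

Evaluate the quadratic part of $r$ on two opposite extension classes. The result is zero exactly when they are the successive extensions in a module of length three, that is, when their Yoneda product is zero. By (F4), the quadratic part is therefore nondegenerate. It is a sum of commutators, so in a suitable basis of arrows it is $\omega=\sum_{a\in\Gamma}[a,a^*]$.

If the lowest term of $r-\omega$ has degree $l\ge3$, write it as $\sum_a([a,f_a]+[a^*,f_{a^*}])$. The substitution $a\mapsto a+f_{a^*}$, $a^*\mapsto a^*-f_a$ removes that term and otherwise changes only higher terms. These substitutions converge to an automorphism taking $r$ to $\omega$. ∎

### Obstructed roots

For any quiver, and any set $J$ of vertices whose vertex simples are $A$-modules, define strictness by (1) and define $\Phi(\beta)$ as before. The next proposition completes the proof of Theorems B and C.

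**Proposition 11.** Let $\beta\in R_q^+$ be a real root outside $\mathbb Z^J$. Suppose $\alpha\in\Phi(\beta)$ and $\alpha\equiv m\beta\pmod{\mathbb Z^J}$ with $m\ge2$. Then there is no strict brick of dimension $\alpha$.

*Proof.* Take a counterexample $M$ of least composition length, over all the algebras $A$ under consideration. Its composition factors are rigid by Lemma 7. Let $\mathcal S$ be a finite set of rigid simples containing these factors, the $S_v$ ($v\in J$), and those needed to obtain $\beta$ in Lemma 8. Define $\Gamma$ as in Lemma 10. Then $[M]$ is a real root of $\Gamma$, and $\beta=\dim\tilde\beta$ for a positive real root $\tilde\beta$ of $\Gamma$.

The map $\dim$ is injective on real roots of $\Gamma$. Indeed, by equivariance it suffices to consider a real root $y$ with $\dim y=\dim S$ for some $S\in\mathcal S$. Then $y$ is positive. Since $\dim S\in\Delta$ has no proper decomposition in $R_q^+$, we get $y=[S']$ for a single member $S'$. By (F1), $S'\cong S$.

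Lift the word in reflections expressing $\alpha\in\Phi(\beta)$ to $\Gamma$. Injectivity gives

$$[M]\in\Phi(\tilde\beta),\qquad [M]\equiv m\tilde\beta\pmod{\mathbb Z^J}.$$

Suppose just one simple $X$ other than the $S_v$ occurs in $M$. Its multiplicity is at least $m\ge2$. By strictness it is both a quotient and a submodule of $M$. This gives a nonscalar endomorphism, which is impossible.

So at least two such simples occur. Choose $\lambda\in\mathbb C^{\mathcal S}$ that vanishes on $J$, satisfies $\lambda\cdot[M]=0$, and is nonzero at some vertex in the support of $[M]$. Then $\lambda\cdot\tilde\beta=0$.

By Lemma 10, $M$ corresponds to a strict brick for $\Pi^0(\Gamma)$ of dimension $[M]$. By Lemma 1, this deforms to a strict brick $N$ for $\Pi^{t\lambda}(\Gamma)$, with $t\ne0$ small. The total dimension of $N$ is the length of $M$. The composition factors of $N$ are not all one-dimensional, since $\lambda$ is nonzero somewhere on its support. So $N$ is a shorter counterexample. ∎

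## 7. Kostov's conjectures and questions

Here $K=\mathbb C$. We write dimension vectors with the centre first and the arms separated by semicolons.

**Conjecture 1 of [Ko1] is true.** It asserts that, when $p(\alpha)=0$ and $g=1$, good classes with $q^\alpha=1$ admit a solution with trivial centralizer. If $\alpha$ is obstructed, then $m\ge2$ divides every eigenvalue multiplicity, so $g>1$. Theorems B and C therefore give the assertion. The conjecture also says that both outcomes occur when $g>1$. Condition (c) decides every such case, and the examples below show both outcomes.

**Conjecture 2 of [Ko1] is true additively and needs a correction multiplicatively.** It asserts nonexistence when $p(\alpha)=1$, $d>1$ and, in the multiplicative case, $\zeta$ does not have order $g$. The additive statement follows from Theorem C.

Since $q^{\alpha/d}=\zeta^{-g/d}$, the correct multiplicative condition for existence is that $\zeta^{g/d}$ have order $d$. This agrees with the conjecture when $g=d$, but not in general. Let $C_1=C_2=-C_3$ be the unipotent class in $GL_6$ with Jordan blocks $(3,3)$. Then $\alpha=(6;4,2;4,2;4,2)$, $d=2$, $g=6$ and $\zeta=-1$. Condition (b) holds, although $\zeta$ does not have order $6$.

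**The two questions of [Ko4].** Kostov calls classes with $p(\alpha)=0$ *special* if their closures contain the $m$-fold direct sum, $m\ge2$, of a good tuple of classes whose determinants multiply to $1$. In our terms, $\alpha-m\beta\in\mathbb N^J$ for some $\beta\in R_q^+$ with $(\beta,e_v)\le0$ for $v\in J$. He proves that the weak problem is unsolvable if the smaller classes are diagonalizable. He then asks:

1. Is it unsolvable for all special tuples?
2. Is every unsolvable good tuple with $p(\alpha)=0$ and $q^\alpha=1$ special?

*The answer to question 2 is yes.* An obstructed $\alpha$ is a positive root for a base $\{\beta\}\cup\{e_v\}_{v\in J}$, so $\alpha-m\beta\in\mathbb N^J$.

*The answer to question 1 is no.* Let $C_1,C_2,C_3,-C_4\subset GL_6$ be unipotent, with Jordan blocks $(2,1^4)$, $(3,3)$, $(2^3)$, $(2^3)$. Then $\alpha=(6;1;4,2;3;3)$ and $q^\gamma=(-1)^{\gamma_0}$. Put

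$$\beta=(2;0;1,0;1;1),\qquad\beta'=(2;1;0,0;1;1).$$

Both are real roots, and $s_{[2,1]}s_{[2,2]}s_\beta\,\alpha=\beta'$. So $\alpha$ is a real root. The classes are special because $\alpha-3\beta\in\mathbb N^J$.

An obstructing root $\gamma$ must have $\gamma_0=2$. After normalizing so that $(\gamma,e_v)\le0$ on $J$, it describes three Jordan blocks of size two and one scalar class. The condition $\alpha-3\gamma\in\mathbb N^J$ forces $\gamma=\beta$. But $\beta'=\beta+e_{11}-e_{21}$ has coefficients of both signs, so neither $\beta'$ nor $\alpha$ lies in $\Phi(\beta)$. By Theorem B, a solution with trivial centralizer exists.

*The obstruction also goes beyond Kostov's diagonalizable case.* Let $C_1=C_2=-C_3\subset GL_4$ be unipotent with blocks $(3,1)$. Then $\alpha=(4;2,1;2,1;2,1)$. For $\beta=(2;1,0;1,0;1,0)$ we have
$$\alpha=s_\beta s_{[1,2]}s_{[2,2]}s_{[3,2]}\beta,$$
so no solution has trivial centralizer. Kostov's theorem does not apply: good diagonalizable smaller classes would have size one, and their product would be $-1$.
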